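# On Orbits with a Least Turing Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak, Downey and Harrington asked whether the orbit of an incomplete computably enumerable set can always avoid a given nontrivial upper cone, and whether a single Turing degree can be coded into $\mathcal E$. We answer both questions. We build a noncomputable, incomplete c.e. set $A$ such that $A\le_T\hat A$ for every set $\hat A$ automorphic to $A$.

## 1. Introduction

We write $\mathcal E$ for the computably enumerable (c.e.) sets ordered by inclusion. Two c.e. sets are *automorphic* if an automorphism of $\mathcal E$ sends one to the other, and the *orbit* $[A]$ consists of the sets automorphic to $A$. Since Post [15], a central problem has been to determine what the place of a set in $\mathcal E$ says about its Turing degree.

For the two extreme degrees it can say everything. The computable sets are the complemented elements, and Harrington proved that the creative sets are definable (see [16]). Between the extremes, Harrington and Soare [10] found a nontrivial orbit containing no complete set, and Cholak, Gerdes and Lange [4] used $n$-tardy sets to find infinitely many. These results limit the information in a set from above. We are concerned with limits from below.

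**Question 1.1** (Cone avoidance; [3, Question 3.2], [2, Question 3.10]). Let $\mathbf d$ be a nonzero incomplete c.e. degree and $A$ an incomplete c.e. set. Must some member of $[A]$ fail to compute $\mathbf d$?

**Question 1.2** ([3, Question 3.4]). Can a single Turing degree be coded into $\mathcal E$? That is, can every member of the orbit of an incomplete set $A$ compute a fixed $\mathbf d>\mathbf 0$? Can $A$ itself have degree $\mathbf d$?

We give a negative answer to the first question and a positive answer to both parts of the second.

**Theorem 1.3.** *There is a c.e. set $A$ with $\emptyset<_TA<_T\emptyset'$ such that $A\le_T\hat A$ for every $\hat A\in[A]$.*

Thus an intermediate degree can be the least degree of an orbit. No restriction is placed on the complexity of the automorphisms.

### 1.1. Degrees in an orbit

An orbit can force its members to have large jumps. Maximal sets are high (Martin [14]), and Cholak and Harrington [5] showed that an orbit can impose a lower bound on the double jump. Such conditions do not put a set in a cone, since there are minimal pairs of high degrees. Epstein [8] showed that some nonlow degree contains only sets automorphic to low sets.

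Much more is known about coding into *some* member of an orbit. Every nontrivial orbit contains a high set [1, 11], and every $2$-tardy set is computed by some member of every nontrivial orbit [13], although this fails for $3$-tardy sets [4]. Harrington and Soare [12] also announced that no nontrivial orbit lies below an incomplete c.e. degree. Theorem 1.3 shows that upper and lower cones behave differently. Downey and Greenberg [7] found an analogous failure of cone avoidance for pseudo-jump operators, by other methods.

### 1.2. Method

As in [10, 13, 4], we view a configuration of c.e. sets as the record of a game between two players, EXISTS and FORALL. The idea of letting FORALL force numbers into $A$ comes from Harrington's definition of creativity. The new ingredient is a game in which the players must *count* numbers that are present at the same moment.

The one substantial outside result we use is a theorem of Cholak and Harrington on splits, recalled in §2. We describe the game in §3, build $A$ in §4 and verify the construction in §5. Notation follows [16], and $K$ is the halting set.

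## 2. Negligible sets

Every automorphism of $\mathcal E$ permutes the singletons, so it is induced by a permutation $\pi$ of $\omega$. We identify the two. Both $\pi$ and $\pi^{-1}$ preserve computability.

**Definition 2.1.** Let $C$ be c.e. An arbitrary set $S\subseteq C$ is *negligible* (in $C$) if it is contained in a computable subset of $C$.

The negligible sets form an ideal, and $S$ is negligible in $C$ iff $\pi(S)$ is negligible in $\pi(C)$. A *split* of $C$ is a c.e. set $S\subseteq C$ with $C-S$ c.e. The next theorem says that the isomorphism induced by $\pi$ on splits modulo computable sets is always $\Delta^0_3$.

**Theorem 2.2** (Cholak and Harrington [6]). *Let $\pi$ be an automorphism of $\mathcal E$ and let $C$ be c.e. There is a $\Delta^0_3$ function $g$ such that, whenever $W_j$ is a split of $C$, the set $W_{g(j)}$ is a split of $\pi(C)$ and $W_{g(j)}\triangle\pi(W_j)$ is computable.*

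**Lemma 2.3.** *Let $\hat C=\pi(C)$, and let $Z_0,Z_1,\dots$ be uniformly computable and pairwise disjoint. There is a partial computable $\ell$, defined on $\hat C$, such that for each $z$ the sets $\{x\in\hat C:\ell(x)=z\}$ and $\pi(Z_z\cap C)$ differ by a negligible set.*

*Proof.* Consider the relation "$\varphi_j$ is the characteristic function of a set $Y$ such that $(Y\cap\hat C)\triangle\pi(Z_z\cap C)$ is negligible." It is $\Sigma^0_3$ by Theorem 2.2. For each $z$ it holds of some $j$, because $\pi(Z_z)$ is computable. Write it as $\exists k\,(\psi_{z,j,k}\text{ is total})$, where the $\psi_{z,j,k}$ are uniformly partial computable, their domains are initial segments, and $\psi_{z,j,k}(x)\!\downarrow$ implies $\varphi_j(x)\!\downarrow$.

Suppose $x$ enters $\hat C$ at stage $t$. Take the least $\langle j,k\rangle\le x$ such that $\psi_{z,j,k}(x)$ converges within $t$ steps, and let $h(z,x)=\varphi_j(x)$. If there is none, let $h(z,x)=0$.

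Fix $z$ and the least $\langle j,k\rangle$ with $\psi_{z,j,k}$ total. For almost every $x\in\hat C$, either this pair is used or $x$ enters $\hat C$ before $\psi_{z,j,k}(x)$ converges. The latter $x$ form a computable set. So $h(z,\cdot)$ describes $\pi(Z_z\cap C)$ up to a negligible set. Let $\ell(x)$ be the least $z\le x$ with $h(z,x)=1$, or a dummy value if there is none. ∎

## 3. A game played on balls

We first explain the plan. Given $\hat A\in[A]$, we attach to each $r\notin A$ a set $F_r$ of $m$ numbers outside $\hat A$, called keys. If $r$ enters $A$, we must force a member of $F_r$ into $\hat A$.

To do so, we enumerate our own keys into $A$ until fewer than $m$ remain, and then repeatedly offer FORALL a deal. He passes through a chain of gates and runs up $m$ debts. He may settle the debts with a special number, the ticket, or he may settle them with $m$ keys and cash the ticket. On our side he has too few keys for the second option. If no member of $F_r$ enters $\hat A$, the deal is offered forever, so the automorphism must reproduce it on the hatted side. There we take the deal ourselves and cash the ticket using $F_r$. If this happens on a nonnegligible set, the two sides can be told apart.

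Paying at a gate means having a second number in a particular state at the same moment. Automorphisms need not respect timing, so we enforce this rule indirectly. A violation on the hatted side gives us a *trap*: a pair of numbers which we can use to change $\hat A$, and which cannot be taken from us without changing $\hat A$. Enough lasting traps make $\hat A$ complete. Dismantling the traps leaves traces that have no counterpart on our side.

### 3.1. The rules

A *ball* is a number on which the following finite game is played. EXISTS *creates* the ball as a *key*, a *ticket*, a *weak link* or a *strong link*. The rest of the game is assembled from two pieces.

- **A gate.** FORALL *asks*, EXISTS *offers*, and FORALL *opens*. EXISTS then *answers* by *passing*, *refusing* or *seizing* the gate. After a seizure, FORALL *drops* or *presses* the ball. After a press, EXISTS *excuses* or *yields* it.
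- **A duty.** FORALL *activates* the ball, and EXISTS *declines* or *arms* it. An armed ball is a *guard* until FORALL *releases* or *kills* it. After a kill, the only move for EXISTS is to *honor* it.

The games for the various types are as follows. They end in all cases not mentioned.

- **Key.** FORALL *requests* it, and EXISTS *admits* or *rejects* it. If it is admitted, FORALL *discards* it or begins a duty.
- **Link.** FORALL begins a gate, the *main gate*. If this is passed, he begins a duty. If the duty ends in a release, he begins a second gate, the *debt*.
- **Ticket.** FORALL requests it, and EXISTS admits or rejects it. If it is admitted, FORALL begins either a duty or a gate, again called the *main gate*. If that gate is refused, he begins a duty. If it is passed, he either begins a duty or *cashes* the ticket.

EXISTS may also *demand* a guard. This is a mark on the ball and does not count as a move.

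A ball is *at rest* before FORALL's first move. It is *pending* from that move until its game ends. Each pending ball has a *rank*.

| Rank | State |
|---|---|
| 1 | pressed |
| 2 | a demanded guard |
| 3 | killed |
| 4 | seized |
| 5 | opened |
| 6 | an undemanded guard that is a key or a link |
| 7 | activated |
| 8 | offered |
| 9 | asked, or a requested key |
| 10 | any other pending state with FORALL to move |
| 11 | a requested ticket |

It is EXISTS's turn exactly at the odd ranks. Note that a ticket which is an undemanded guard has rank 10. A ball that stays pending forever has a *final rank*.

### 3.2. The two sides

On the *unhatted* side we play EXISTS. We enumerate the set $C$ of created balls, the set $U_{\rm dem}$ of demanded balls and, for each position $p$ reached by a move of EXISTS (including creation), the set $U_p$ of balls that reach $p$. Yielded and honored balls are enumerated into $A$.

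A number $i$ codes a guess at the *hatted* side. It consists of indices for c.e. sets $\hat A$, $\hat U_{\rm dem}$, $\hat U_p$, and for two partial computable functions, the *version label* and the *cell label*. For each $i$ we play FORALL on a separate copy of $\omega$. A hatted ball $x$ *arrives* at the first stage $\ge x$ by which it has a type and both labels have converged. We read the moves of EXISTS from the sets $\hat U_p$ and record our own moves in c.e. sets $V^i_p$.

A *column* is a number $e=\langle i,v\rangle$, where $v$ codes indices for c.e. sets $W^v_p$. These are a guess at the preimages of the $V^i_p$. On the unhatted balls of column $e$, we read the moves of FORALL from the $W^v_p$.

On either side, reading a move means this: when it is the other player's turn and the ball has appeared in the set for a possible next position, we regard the first such move seen as made.

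## 4. An incomplete set computed by its whole orbit

We build $A$ and an auxiliary c.e. set $E$. Besides coding, we meet the requirements
$$\mathcal P_j:\ \overline A\ne W_j,\qquad\qquad \mathcal N_j:\ \Phi_j^A\ne E .$$

### 4.1. The tree

We work on a subtree of $3^{<\omega}$. Nodes have distinct positive integer *codes*. Nodes of length $3j$ work for $\mathcal P_j$, and nodes of length $3j+1$ work for $\mathcal N_j$. Nodes of length $3\langle e,k\rangle+2$ belong to column $e$. Each of these last is a $\mathcal D$-node, an $\mathcal S$-node, an $\mathcal R$-node, or a blank node with a single outcome. The *advancing* outcomes are outcome $0$ of $\mathcal D$- and $\mathcal S$-nodes, and outcomes $0$ and $1$ of $\mathcal R$-nodes.

The assignment is recursive. The *start* of $e$ at $\xi$ is the longest $\rho\subseteq\xi$ that ends in an advancing outcome of a column less than $e$, or the root if there is none. The pair $c=(e,\rho)$ is the *version* of $e$ at $\xi$. A node $\xi$ of column $e$ is a node *of* this version. It is a $\mathcal D$-node, an $\mathcal S$-node, an $\mathcal R$-node or blank according as column $e$ has had $0$, $1$, $2$ or $3$ advancing outcomes between $\rho$ and $\xi$. By induction on $e$, every column has a *final* version along any infinite path.

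Partition $\omega$ effectively into infinite computable *cells*, and number them. One cell is for $\mathcal P$-followers. Each version $c$ has one cell for keys and infinitely many others. Let $X_c$ be the union of the cells of $c$.

Stage $s$ has two phases.

1. We read $s$ steps of the guessed sets and functions and register arrivals. Then we carry out the actions of §§4.3–4.5 that are not tied to visits, one at a time, until none is possible.
2. We visit nodes of length at most $s$, starting at the root and following the outcomes. When an outcome is taken, all nodes to its right are initialized at once.

Initializing a node initializes its extensions. An initialized node is replaced by a new *copy*, and the old copy is *dead*. The *birth* of a copy is the first stage at which it is visited. A *fresh* number exceeds the stage, the code of the node choosing it, and all numbers used so far.

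The *address* of a hatted ball $x$ is fixed when it arrives. Start at the root and, for as long as possible, move to the leftmost successor that has been visited more than $x$ times. Visits are always counted over all copies.

### 4.2. The $\mathcal P$, $\mathcal D$, $\mathcal S$ and $\mathcal R$ modules

**The $\mathcal P$ module.** A $\mathcal P_j$-node $\xi$ picks a fresh follower. When visited, it enumerates the follower into $A$ if the follower has appeared in $W_j$. Let $n$ be the number of earlier visits to $\xi^\frown0$. The outcome is $0$ if $\varphi_j(n)$ has converged to a value less than $s$, and $1$ otherwise.

**The $\mathcal D$ and $\mathcal S$ modules.** Each unhatted ball of a version $c$ is created by a node, its *home*. The home extends $\nu^\frown0$ and $\sigma^\frown0$ for a unique $\mathcal D$-node $\nu$ and $\mathcal S$-node $\sigma$ of $c$. The ball belongs to the copies of these nodes that are alive at its creation. A copy of an $\mathcal S$-node is called a *session*.

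A $\mathcal D$-node has outcome $0$ if none of its balls has rank 2. An $\mathcal S$-node has outcome $0$ if none of its balls is pending and none of its runs (§4.3) has an unsprung trap. Otherwise these nodes have outcome $1$.

**The $\mathcal R$ module.** Consider a copy of an $\mathcal R$-node $\eta$ of version $c$, born at stage $s_0$. All hatted objects refer to the guess $i$ of its column. Fix $b\ge2$ greater than $s_0$ and than the codes of all nodes of length at most $s_0$. Put $m_r=b+r$.

The node sorts hatted keys into *blocks* $0,1,\dots$. Block $r$ is *short* while it has fewer than $m_r$ members outside $\hat A$. When a hatted key $x$ arrives with version label $c$ and address extending $\eta^\frown0$, it goes into the least block that has been short at some stage $\ge x$.

A number $r$ may have a *witness set* $F_r$. We call $r$ *overdue* if $r\in A$, $F_r$ is defined, and $F_r\cap\hat A=\emptyset$ at present. When visited, $\eta$ acts as follows.

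1. If this copy has an attack (§4.3) that has not been called off, take outcome $2$.
2. Otherwise, unless there is a current *round* for a number that is still overdue, initialize $\eta^\frown1$ and start a round for the least overdue $r$, if there is one. A round for $r$ has *size* $m=m_r$ and receives unused cells $Y_0,\dots,Y_m$ of $c$. It is born when it starts and dies when $\eta^\frown1$ is initialized.
3. If there is now a round, *dump* for it and take outcome $1$. To dump for a round of size $m$ is to enumerate into $A$ every unhatted key of its session that is at rest and whose home has code at least $m$.
4. If there is no round, take outcome $0$. For each $r<s$ not in $A$, if $r$ has no witness set disjoint from $\hat A$ and block $r$ is not short, let $F_r$ consist of $m_r$ members of the block outside $\hat A$.

A round at $\eta^\frown1$ belongs to the session of its version whose outcome $0$ it extends. Each copy of $\eta$ holds at most one round for each $r$.

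**Creating balls.** Suppose that $\xi$ is visited, $c$ is a version at $\xi$, and $\eta$ is an $\mathcal R$-node of $c$.

- If $\eta^\frown0\subseteq\xi$, then $\xi$ needs a key from the key cell of $c$, provided that every key with home $\xi$ in the present session has been dumped.
- If $\eta^\frown1\subseteq\xi$, then this copy of $\xi$ needs one ball from each cell of the round: a weak link from each of $Y_0,\dots,Y_{m-2}$, a strong link from $Y_{m-1}$, and a ticket from $Y_m$. A ball in $Y_r$ has *level* $r$.

For each need, $\xi$ reserves a fresh $x$ in the right cell. It creates $x$ at the first visit by which it has been visited more than $x$ times. Initialization cancels reservations.

### 4.3. Playing FORALL

Let $\xi\supseteq\eta^\frown1$ be as above. Each copy of $\xi$ starts at most one *run* for the round. It does so at the first visit at which there are unused hatted balls $x_0,\dots,x_m$ whose addresses extend $\xi$, whose version label is $c$, and whose cell labels and types are those of $Y_0,\dots,Y_m$. The run belongs to the session of the round, with $\mathcal S$-node $\sigma$. It continues even if these nodes die.

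To *cross* a gate of $x$ *using* $y$, do the following.

- Ask, and wait for the offer.
- If $y$ has not been activated, activate it and wait for the reply.
- Open the gate and wait for the answer. If the gate is seized while $y$ is a guard, then $(x,y)$ is a *trap*, and we wait until it has been dealt with. If the gate is seized while $y$ is not a guard, drop $x$.
- Release $y$ if it is still a guard and is not a ticket.

A gate may also be crossed using nothing, in which case the steps concerning $y$ are omitted and a seized ball is dropped. Outside traps, we release a guard as soon as it appears in $\hat U_{\rm dem}$.

A trap $(x,y)$ is *sprung* by the first of the following two events.

- If $y$ appears in $\hat U_{\rm dem}$, press $x$ and wait for the reply. Release $y$ after a yield, and kill $y$ after an excuse.
- If a number less than $|\sigma|$ enters $K$, kill $y$ and drop $x$.

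The run has four steps.

1. Request $x_m$ and wait for the reply. Stop if it is rejected.
2. Cross the main gates of $x_0,\dots,x_m$ in order, for as long as they are passed. Use nothing for $x_0$, and use $x_{r-1}$ for $x_r$.
3. Suppose that all were passed, the round is alive, and no attack has yet been made in it. Then $\eta$ *attacks*: request the $m$ keys in the witness set of the round's number, one after another. If all are admitted, cash $x_m$, cross the debts of the released links using a different key for each, discard any unused keys, and stop. If a key is rejected, *call off* the attack and discard the admitted keys.
4. If $x_m$ was seized, cross the debts using nothing. Otherwise activate $x_m$, wait for the reply, cross all the debts using $x_m$, and release $x_m$ if it is still a guard.

The *balls of the run* are $x_0,\dots,x_m$, together with the keys of its attack if that attack is never called off. Call a ball *trapped* if it lies in a trap that is never sprung. We record two facts about runs.

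**(F1)** If a run has no trapped ball, the least final rank among its balls, if there is one, is odd. In any run, if a ball has final rank 2, another has final rank 1.

To see this, consider the possible waits. When we wait at rank 11, nothing else is pending. When we wait at rank 9, 7 or 5, all even ranks present are at least 10, 8 or 6, respectively. A demanded guard is kept only while we wait at rank 1.

**(F2)** Suppose a run has no declined, killed or trapped ball. If a gate crossed using $y$ is seized, then $y$ is demanded.

Indeed, either $y$ had already been released because of a demand, or a trap was set and a demand sprang it.

### 4.4. Playing EXISTS

The $\mathcal N$-nodes may *protect* pairs $(x,k)$, where $x$ is an unhatted ball and the *kind* $k$ is one of $\mathsf{kill}$, $\mathsf{main}$, $\mathsf{debt}$. The pair *occurs* when, respectively, $x$ is killed, its main gate is seized, or its debt is seized. To *punish* a gate is to seize it, unless the corresponding pair is protected, in which case we refuse it.

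We honor a kill whenever the ball's $\mathcal D$-node $\nu$ is alive and no $\mathcal N$-node $\alpha$ with $\alpha^\frown0\subseteq\nu$ is *engaged* (§4.5). All other moves, in dead and living sessions alike, are made only on a ball whose rank is least among the pending balls of its session. Below, "guard" means a guard of that session.

- An asked gate is offered.
- An activated ball $x$ is armed, unless $(x,\mathsf{kill})$ is protected, in which case it is declined.
- A requested key is rejected if it has been dumped, and admitted otherwise.
- A pressed ball or a requested ticket is a *petition*. To *grant* it is to yield the ball, or to dump for the ticket's round and admit the ticket. To *deny* it is to excuse or reject it. Petitions are decided in §4.5.
- An opened debt is passed if there is a guard, and punished otherwise.

It remains to answer main gates. The *spell* of a ticket lasts from its admission until its session next has no ball of rank at most 10. Spells in one session do not overlap. For an opened main gate of a ball $x$ of level $r$, apply the first relevant rule.

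**(G1)** Suppose that no spell of a ticket from $x$'s round is in progress. Refuse if there is a spell and the node $\eta^\frown1$ of $x$'s round lies to the right of that of the ticket's round. Otherwise pass.

**(G2)** Pass if $r=0$, or if some guard is the ticket or a link of this round of level at least $r-1$.

**(G3)** Refuse if some guard is a key or a link of another round.

**(G4)** Now all guards are links of this round of level less than $r-1$. Refuse if $x$ has not been *convicted*, some guard $y$ has its home to the left of $x$'s home, and some convicted ball of this round has a home extending the longest common initial segment of those two homes. Otherwise convict $x$ and demand all guards; if there are no guards, punish the gate.

When guards are demanded in (G4), the gate stays open and no ball can be armed. The gate is therefore punished when it next has least rank. The ordering by rank also gives the following.

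**(E1)** No key or link is a guard at the answers to two different gates of its session.

Indeed, an offer is made only when no rank below 9 is present. So the second offer comes after the first answer, at a moment when no key or link is a guard.

**(E2)** When a petition is granted, its session has no guard.

For a ticket this is immediate. A pressed ball was seized when there was no guard, and it has had rank 4 or 1 ever since, so nothing has been armed.

### 4.5. The $\mathcal N$ module

An $\mathcal N$-node preserves a computation by protecting pairs. Its demands and declines must not give the hatted side an excuse to make the same moves. It therefore protects a pair only after suffering a loss at a similar pair. The order in which it does this is reminiscent of the latest appearance records of Gurevich and Harrington [9].

Two pairs are *$n$-close* if they have the same kind, their balls have the same version, the two homes have the same restriction to $n$, and the two cells are equal or are both numbered at least $n$. This is an equivalence relation with finitely many classes per version, and it becomes finer as $n$ grows.

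A copy of an $\mathcal N_j$-node $\alpha$ has a fresh follower $z$ and is initially *idle*. It begins an *attempt* at a visit at stage $s$ if all of the following hold:

- it is idle, and its previous visit had outcome $0$;
- $\Phi_j^A(z)\!\downarrow=0$ with use $u<s$;
- no number below $u$ has entered $A$ during this stage.

During an attempt $\alpha$ is *engaged*. Its outcome is $1$ if it is engaged and $0$ if it is idle.

The *objects* of the attempt are the pairs $(x,k)$ where $x<u$ is a ball whose $\mathcal D$-node $\nu$ is alive and $\nu^\frown0\subseteq\alpha$. The *score* of an object is the largest $n$ such that this copy of $\alpha$ has had a loss, after stage $n$, at an $n$-close pair. The score is $0$ if there is no such $n$.

The node lists the objects whose score is at least its birth, in nonincreasing order of score, and protects them one at a time. If it protects $(g,\mathsf{kill})$ and $g$ is a guard, it demands $g$ and *waits on* $g$ until $g$ is released. Apart from these waits it proceeds instantly. At the end of the list it enumerates $z$ into $E$ and *holds*.

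The *source* of a petition relative to $\alpha$ is its session, if that session's node extends $\alpha^\frown0$. Failing this, the source of a ticket is its round, if that round's node extends $\alpha^\frown0$. Otherwise there is no source. An engaged $\alpha$ *governs* a petition that has a source relative to $\alpha$ and whose granting would put a number below $u$ into $A$. Suppose such a petition has version $(e,\rho)$ and its source has birth $n$.

- If $\alpha$ is holding, it *vetoes* the petition.
- If $\alpha$ is waiting on $g$, and the $\mathcal D$-node $\nu$ of $g$ satisfies $\nu^\frown0\subseteq\rho$, it *postpones* the petition.
- If $\alpha$ is waiting on $g$ and does not postpone, it vetoes the petition unless it has had a loss of cause greater than $e$, after stage $n$, at a pair $n$-close to $(g,\mathsf{kill})$.

A press from a dead session, or a ticket from a dead round, is denied. Any other petition is left alone while some node postpones it. Otherwise it is denied if some node vetoes it, and granted if none does.

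The attempt ends at the first of the following events.

- An object occurs. This is a *loss* at that object, of *cause* $\infty$.
- A petition of column $e$ governed by $\alpha$ is granted while $\alpha$ waits on $g$. This is a *loss* at $(g,\mathsf{kill})$, of *cause* $e$.
- A number below $u$ enters $A$ in any other way. This is an *interruption*.

The node then lifts its protections, becomes idle, and takes a fresh follower if $z\in E$. Initialization also ends an attempt. This completes the construction.

## 5. Verification

### 5.1. The true path

Let $f$ be the leftmost path visited infinitely often. A copy of a $\mathcal D$- or $\mathcal S$-node is *true* if it never dies and its outcome $0$ is on $f$. A round at $\eta^\frown1$ is *true* if it never dies and $\eta^\frown1\subset f$. A session or round that is not true has only finitely many balls.

**Lemma 5.1.** *Each $\tau\subset f$ is initialized finitely often, and only finitely many balls have homes contained in $\tau$ or to the left of $\tau$. In a session with a true round of size $m$, only finitely many keys have homes of code less than $m$.*

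*Proof.* Suppose $\eta^\frown1\subset f$ for an $\mathcal R$-node $\eta$. Eventually $\eta$ chooses no more witness sets, so it starts only finitely many rounds. All other initializations of nodes on $f$ come from moves to the left. This gives the first claim.

A round that is not true dumps finitely often. Only finitely many rounds have size below a given bound, since the size exceeds both the birth of the $\mathcal R$-node and the number $r$. So a node $\xi$ creates finitely many keys in a given session, unless that session has a true round whose size is at most the code of $\xi$. If $\xi\subset f$ creates keys in a session, that session has no true round. The remaining claims follow. ∎

A set of balls *accumulates* if, for each $\tau\subset f$, it has a member whose home extends $\tau$. It then has infinitely many such members. For hatted balls we use addresses in place of homes.

**Lemma 5.2.** *A subset of $C$ is negligible iff it does not accumulate. For each guess $i$, the same holds for subsets of the c.e. set of hatted balls that arrive.*

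*Proof.* Fix $\tau\subset f$. A ball $x$ with home to the right of $\tau$ is reserved before stage $x$, so it is created before the first visit to $\tau$ after stage $x$. Together with Lemma 5.1, this shows that the balls whose homes do not extend $\tau$ form a computable set. For large $x$, the address of a hatted ball $x$ fails to extend $\tau$ exactly when $x$ arrives before the $(x+1)$st visit to $\tau$. These balls also form a computable set.

Conversely, let $R$ be a computable set of balls. Let $\varphi_j(x)$ be the stage at which $x$ is created (or arrives) if $x\in R$, and $0$ otherwise. The $\mathcal P_j$-node $\xi$ on $f$ has true outcome $0$, and the $(x+1)$st visit to $\xi^\frown0$ comes after stage $\varphi_j(x)$. So no member of $R$ has a home (or address) extending $\xi^\frown0$. ∎

### 5.2. Incompleteness

**Lemma 5.3.** *Let $\alpha$ be the last copy of an $\mathcal N_j$-node on $f$.*

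1. *It has finitely many interruptions.*
2. *It reaches the holding state finitely often. For each $n$, it protects objects of score less than $n$ finitely often.*
3. *Each of its waits ends, and $\Phi_j^A\ne E$.*

*Proof.* (1) We use induction along $f$. Losses happen only in the first phase of a stage. So the inductive hypothesis gives:

$(*)$ At all late visits to $\alpha$, every $\mathcal N$-node $\beta$ with $\beta^\frown0\subseteq\alpha$ was already idle at the end of the first phase.

Consider an attempt with use $u$, begun at a late stage $s$. We may assume that nodes to the left of $\alpha$ are never visited again, and that the finitely many balls and followers of nodes contained in or to the left of $\alpha$ have done all they ever will.

During the attempt no extension of $\alpha^\frown0$ is visited. Every live copy to the right of $\alpha^\frown0$ is born at stage $s$ or later. Hence no ball below $u$ is created and no follower below $u$ enters $A$. Three ways of entering $A$ remain.

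*Honors.* Suppose $x<u$ is honored, and let $\nu$ be its $\mathcal D$-node, which is alive. The case $\alpha^\frown0\subseteq\nu$ is blocked, so $\nu^\frown0\subseteq\alpha$. By $(*)$, earlier kills under $\nu$ were honored by stage $s$. So $x$ was killed after the attempt began, and the attempt had already ended in a loss.

*Yields.* Suppose $x<u$ is yielded, and let $\sigma$ be its session, which is alive. If $\alpha^\frown0\subseteq\sigma$, then $\alpha$ governs the petition and this is a loss. Otherwise $\sigma^\frown0\subseteq\alpha$. Then $\sigma$ had no pending ball at stage $s$, so the seizure of $x$ had already ended the attempt.

*Dumps.* Consider a dump for a round at $\eta^\frown1$. This node is not to the left of $\alpha$, so there are four cases.

- If $\alpha^\frown0\subseteq\eta$, the dump comes from a petition. If it affects $A\restriction u$, it is a loss.
- If $\eta$ is to the right of $\alpha^\frown0$, then $\eta$ was born at stage $s$ or later. The size of the round exceeds the code of the home of every key below $u$.
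- If $\eta^\frown1\subseteq\alpha$, the round already dumped at stage $s$, before the attempt began.
- If $\eta^\frown0\subseteq\alpha$, the round is for a number $r$ that entered $A$ after the visit to $\eta$ at stage $s$. So $r\ge u$. Every key exceeds the code of its home, so no key below $u$ is dumped.

Thus the attempt is not interrupted.

(2) The objects of $\alpha$ come from finitely many versions. After a loss later than stage $n$, all $n$-close objects have score at least $n$ in subsequent attempts. So only finitely many losses are at objects of score less than $n$.

A protected object cannot be lost, except for the one being waited on. Hence, in an attempt that ends in a loss, every protected object has a score at least that of the lost object. A loss while holding is at an object whose score is less than the birth of $\alpha$. Both claims now follow from (1).

(3) A guard on which $\alpha$ waits has rank 2 and belongs to a true $\mathcal D$-node, so it is eventually released or killed. Thus an attempt that never ends reaches the holding state, and then $\Phi^A_j(z)=0\ne E(z)$.

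Suppose every attempt ends. By (2), the follower is eventually a fixed $z\notin E$. If $\Phi_j^A(z)=0$, then infinitely many attempts are made with the final computation. Each ends with the occurrence of an object below its use. This is impossible, since each pair occurs at most once. ∎

The $\mathcal P$-nodes on $f$ clearly succeed. Hence $\emptyset<_TA<_T\emptyset'$. Also, $(*)$ now holds for every node on $f$.

### 5.3. The unhatted side

Throughout this subsection, $c=(e,\rho)$ is the final version of a column along $f$.

**Lemma 5.4.** *Suppose $c$ has a true $\mathcal D$-node $\nu$. Let $k$ be a kind, and let $Y$ be $X_c$ or a cell of $c$. If the balls $x\in Y$ for which $(x,k)$ is ever protected accumulate, then so do those for which $(x,k)$ occurs.*

*Proof.* In the whole construction there are only finitely many protections of objects of score less than $n$. Indeed, they are made by copies born before stage $n$, and each such copy either makes finitely many attempts or is covered by Lemma 5.3. By the definition of score, the balls $x\in Y$ with a loss at $(x,k)$ therefore accumulate.

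These losses have cause $\infty$ or cause at most $e$, because a node waiting on a guard of column $e$ postpones the petitions of later columns that it governs. Let $e'$ be the greatest cause whose losses accumulate. Suppose that $e'\le e$. We need only consider losses at guards $g$ whose homes extend $\nu^\frown0$. The losing node, and hence the source of the petition, then extends $\nu^\frown0$.

If that source is true, it belongs to $c$, since otherwise column $e$ would be restarted on $f$. The petition is then in the true session of $c$. By (E2), $g$ is not in that session, and such $g$ do not accumulate.

Every other source causes finitely many losses. So, for each $n$, almost all the remaining losses come from sources born after stage $n$. The petitions were not vetoed, so each of these losses is $n$-close to a loss of greater cause. Losses of some greater cause therefore accumulate, a contradiction. Hence $e'=\infty$. ∎

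**Lemma 5.5.**

1. *No petition of $c$ remains forever unanswered while having least rank in its session.*
2. *Only finitely many presses in a true session of $c$ are denied, and only finitely many tickets of a true round of $c$ are denied.*

*Proof.* (1) Such a petition would be postponed at the end of the first phase of every late stage. Only finitely many nodes can govern it, and none of them is initialized again, since the petition would then be denied. A wait that postpones it is on a guard whose $\mathcal D$-node $\nu$ satisfies $\nu^\frown0\subseteq\rho\subset f$, so each such wait ends.

Hence one of these nodes begins infinitely many attempts. Let $\alpha$ be the longest that does, so $\alpha\subset f$. The longer ones eventually stop postponing. At a late stage where $\alpha$ begins an attempt, $\alpha$ was idle at the end of the first phase, and by $(*)$ so were the shorter ones. This is a contradiction.

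(2) Otherwise some $\alpha$ with $\alpha^\frown0\subset f$ vetoes infinitely many of these petitions. Relative to $\alpha$ they have a common true source. Let $n$ be its birth. Since $\alpha$ holds during only finitely many stages, there is an $n$-closeness class $\mathcal K$ such that infinitely many of the vetoes are cast while $\alpha$ waits on a member of $\mathcal K$.

It follows that $\alpha$ has no loss in $\mathcal K$ of cause greater than $e$ after stage $n$. In particular, this source never causes a loss for $\alpha$ in $\mathcal K$. On the other hand, $\alpha$ protects members of $\mathcal K$ infinitely often, and their scores tend to infinity. So $\alpha$ has infinitely many losses in $\mathcal K$. Let $e'\le e$ be the greatest cause appearing infinitely often among them.

The vetoed petitions were not postponed, so $\rho\subseteq\alpha$. Since $c$ is final, no column less than $e$ has a true source relative to $\alpha$. Column $e$ has only one, because a round counts as a source only when its session does not. So the births of the sources of these losses of cause $e'$ tend to infinity. By the veto rule, there are then arbitrarily late losses in $\mathcal K$ of cause greater than $e'$. This is a contradiction. ∎

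**Lemma 5.6.** *The following hold for the balls of $c$.*

1. *None has final rank 1.*
2. *If $c$ has no true $\mathcal D$-node, those of final rank 2 accumulate. If it has one, those of final rank 3 do not.*
3. *Suppose $c$ has a true $\mathcal D$-node but no true session. Then the least final rank that accumulates, if there is one, is even.*

*Proof.* Part (1) follows from Lemma 5.5.

For (2), if there is no true $\mathcal D$-node, then infinitely many $\mathcal D$-nodes of $c$ lie on $f$ with outcome $1$. Each has finitely many balls, so one of its balls stays at rank 2. Under a true $\mathcal D$-node every kill is honored, by $(*)$.

For (3), take a ball of odd final rank that belongs to the true $\mathcal D$-node and whose home extends $\tau\subset f$. Its session $\sigma$ has finitely many balls. EXISTS eventually moves whenever the least rank is odd, so some ball of $\sigma$ has a smaller final rank. Since $\sigma^\frown0$ is comparable with $\tau$ and is not on $f$, we have $\tau\subseteq\sigma$. So the home of that ball also extends $\tau$. Thus if an odd rank accumulates, a smaller rank does too. ∎

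The next lemma is where the counting takes place.

**Lemma 5.7.** *Suppose a ticket of a round at $\eta^\frown1$ is cashed, and its spell ends. Then, during the spell, some link is killed or has its debt punished. The home of this link extends $\eta^\frown1$ or lies to its left.*

*Proof.* Let $m$ be the size of the round. When the ticket is admitted, no key or link of the session is pending. After the accompanying dump there are fewer than $m$ undumped keys at rest, since there is at most one for each code below $m$. No balls are created in the session during the spell. So at most $m-1$ keys become guards during the spell. The ticket never does, because it is cashed.

The ticket's main gate is passed. For $1\le r\le m$, consider the first ball of this round of level at least $r$ whose main gate is passed during the spell. By (G2), a link of level at most one lower was passed before it, so its level is exactly $r$. Thus at least $m$ main gates are passed in the presence of a guard.

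Let $l$ be the number of links armed during the spell. By (E1), at most $l+(m-1)-m=l-1$ debts are passed. So one of these links is killed or has its debt punished. Its main gate was passed during the spell, so by (G1) its round is not to the right of $\eta^\frown1$. ∎

### 5.4. Computing $A$ from $\hat A$

Fix an automorphism $\pi$. Let $i$ be a guess consisting of $\hat A=\pi(A)$, the sets $\pi(U_{\rm dem})$ and $\pi(U_p)$, and the labels given by Lemma 2.3 for the family of sets $X_c$ and for the family of cells. Choose $v$ with $W^v_p=\pi^{-1}(V^i_p)$ for all $p$. Let $c$ be the final version of column $\langle i,v\rangle$.

For $x\in C\cap X_c$, the plays on $x$ and on $\pi(x)$ are the same in the limit. This follows by induction along the play, since each move is made by us on one side and read on the other. Also, $x$ is demanded iff $\pi(x)$ is, and $x\in A$ iff $\pi(x)\in\hat A$.

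Call a property *rare* if the balls of $C\cap X_c$ having it form a negligible set, or equivalently if their images do. By Lemma 5.2, we can test rarity either with homes on the unhatted side or with addresses on the hatted side.

**Lemma 5.8.** *Suppose every hatted ball with property $P$ belongs to a run that contains a ball with property $P'$. If $P'$ is rare, so is $P$.*

*Proof.* Take $\tau\subset f$ so long that, among hatted balls with addresses extending $\tau$, the label $c$ marks exactly the members of $\pi(X_c)$, and none of these has $P'$. Suppose one of these members has $P$. Its run is of version $c$ and contains a ball with $P'$, whose address cannot extend $\tau$.

Attach a run to its $\mathcal R$-node if it has an attack that is never called off, and to the node that started it otherwise. All addresses in a run extend the node to which it is attached. So the run in question is attached to a proper initial segment of $\tau$. There are only finitely many such runs. ∎

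**Lemma 5.9.** *Either $K\le_T\hat A$, or $c$ has a true session.*

*Proof.* Final rank 1 is rare by Lemma 5.6. So final rank 2 is rare, by (F1) and Lemma 5.8. By Lemma 5.6 again, $c$ has a true $\mathcal D$-node and final rank 3 is rare. Assume that $c$ has no true session.

Suppose first that being trapped is rare. Each of the infinitely many $\mathcal S$-nodes of $c$ on $f$ has a ball that stays pending or a trap that is never sprung. So some final rank is not rare. The least such rank is even by Lemma 5.6, and odd by (F1) and Lemma 5.8. This is impossible, so the trapped balls accumulate.

Choose $\tau\subset f$ such that every hatted ball with label $c$ and address extending $\tau$ lies in $\pi(X_c)$ and does not have final rank 1 or 3. Consider the traps formed by two such balls. If one is sprung, one of its balls is yielded or honored, and so lies in $\hat A$. If it is never sprung, neither ball lies in $\hat A$. This is because an unhatted ball enters $A$ only by being yielded, honored or dumped, and a dumped key is never admitted.

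The unsprung traps accumulate and there is no true session, so their $\mathcal S$-nodes $\sigma$ have unbounded length. Given $n$, use $\hat A$ to find such a trap with $|\sigma|>n$ and neither ball in $\hat A$. Then $n\in K$ iff $n$ had entered $K$ when the trap was set. ∎

If $K\le_T\hat A$ we are done. So assume from now on that $c$ has a true session $\sigma$.

**Lemma 5.10.** *The following are rare: staying pending, being trapped, being killed, being declined, being demanded by an $\mathcal N$-node, and having a punished debt.*

*Proof.* The first two are rare because $\sigma$ is true. Being excused is rare by Lemma 5.5. On the hatted side, every kill follows an excuse in the same run or is caused by $K$. In the runs of $\sigma$, the latter happens finitely often. So kills are rare by Lemma 5.8.

By Lemma 5.4, protection of $(x,\mathsf{kill})$ is rare. Hence declines and demands by $\mathcal N$-nodes are rare. Rule (G4) demands only weak links, so demanded keys, tickets and strong links are rare.

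Consider a run with a seized debt and no declined, killed or trapped ball. Either that debt was crossed using a key or the ticket, or the ticket's main gate was seized when crossed using the strong link. By (F2), the run contains a demanded key, ticket or strong link. So seized debts are rare. By Lemma 5.4, so are protected debts, and hence so are punished debts. ∎

**Lemma 5.11.** *Some $\mathcal R$-node of $c$ has an advancing outcome on $f$.*

*Proof.* Otherwise infinitely many $\mathcal R$-nodes of $c$ lie on $f$ with outcome $2$. Each has an attack that is never called off. Such an attack either leaves a key pending forever or cashes its ticket. Staying pending is rare, so cashed tickets accumulate on the hatted side, and therefore on the unhatted side.

Fix $\tau$ with $\sigma^\frown0\subseteq\tau\subset f$. Infinitely many cashed tickets of the session $\sigma$ have homes extending $\tau$. Their rounds are not on $f$, so the nodes of these rounds extend $\tau$. Their spells end, because $\sigma$ is true. By Lemma 5.7, infinitely many links with homes extending or to the left of $\tau$ are killed or have punished debts. Only finitely many are to the left of $\tau$. So such links accumulate, contrary to Lemma 5.10. ∎

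**Lemma 5.12.** *The version $c$ has no true round.*

*Proof.* Suppose it has one at $\eta^\frown1$, with cells $Y_0,\dots,Y_m$. We first show, by downward induction on $r=m,\dots,1$, that convicted balls of $Y_r$ are rare.

Assume this for all levels above $r$. Take $\tau\subset f$ such that no convicted ball of those levels has a home extending $\tau$. Suppose $y\in Y_{r-1}$ has a home extending $\tau$ and is demanded under (G4). This happens at the conviction of a ball $x$ of level above $r$, whose home therefore does not extend $\tau$.

Only finitely many such $x$ have homes contained in or to the left of $\tau$. If the home of $x$ is to the right of $\tau$, let $\zeta\subset\tau$ be the node where it branches off. Since (G4) did not refuse, $x$ was the first convicted ball of the round with a home extending $\zeta$. So there are only finitely many $x$ in all, and hence finitely many $y$.

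Together with Lemma 5.10, this shows that demanded balls of $Y_{r-1}$ are rare. The cell labels for $Y_0,\dots,Y_m$ are correct outside a negligible set. So, by (F2) and Lemma 5.8, seized main gates in $Y_r$ are rare. By Lemma 5.4, so are protected main gates in $Y_r$. Every convicted ball of the true session is eventually punished. This completes the induction.

Next we show that refused main gates of this round are rare. Those refused as punishment have just been treated.

- Rule (G1) refuses only during spells of tickets to the left of $f$ at or before $\eta^\frown1$. There are finitely many of these spells, and each is finite.
- Rule (G3) requires a key or a link of another round to be a guard during a spell of this round. Such a key has a home of code less than $m$. Such a link comes from a round to the left of $\eta^\frown1$, or from an earlier round at $\eta^\frown1$. By Lemma 5.1 and (E1), this gives finitely many refusals.
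- For the first clause of (G4), choose $\tau\subset f$ that is extended by the home of no convicted ball of the round. If the refused ball has a home extending $\tau$, the guard $y$ in that clause must have its home to the left of $\tau$. By (E1), this happens finitely often.

Main gates of level $0$ are never seized, and by Lemma 5.5 only finitely many tickets of the round are rejected. So, for the balls of this round, it is rare to be rejected, to stay pending, or to have a main gate refused or seized.

Every node of $f$ extending $\eta^\frown1$ creates a ball in each $Y_r$. Hence the hatted balls of each of these cells accumulate. Let $\xi\subset f$ be so long that correct labels and the absence of the rare properties just listed are guaranteed for addresses extending $\xi$.

The node $\xi$ starts a run for the round. If it did not, no extension of $\xi$ would either, and the shorter nodes would use only finitely many of the suitable balls. In this run all main gates are passed, so an attack is made in the round.

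If the attack is called off, a member of the witness set was rejected. Rejected keys lie in $A$, so this member lies in $\hat A$, and the round ends. If the attack is never called off, $\eta$ has outcome $2$ from then on. Both are contradictions. ∎

**Lemma 5.13.** $A\le_T\hat A$.

*Proof.* By Lemmas 5.11 and 5.12, there is an $\mathcal R$-node $\eta$ of $c$ with $\eta^\frown0\subset f$. We work with its last copy. By Lemma 5.1, every node of $f$ extending $\eta^\frown0$ creates a key of $c$ that is never dumped. Kills are rare, so the keys outside $A$ accumulate. Hence so do the hatted keys with label $c$ outside $\hat A$.

We claim that each block is short at only finitely many stages. Otherwise let $r$ be the least block that is short infinitely often. The earlier blocks are finite. A key $x$ enters a later block only if it arrives before the first stage $\ge x$ at which block $r$ is short, so these keys form a negligible set. Block $r$ therefore receives infinitely many keys outside $\hat A$, a contradiction.

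So each block $r$ is finite and has at least $m_r$ members outside $\hat A$. If $r\notin A$, then $\eta$ eventually chooses a witness set $F_r$ with $F_r\cap\hat A=\emptyset$. If $r\in A$, it never chooses such a set, since $r$ would then be overdue forever and $\eta$ would stop taking outcome $0$. Thus $\overline A$ is c.e. in $\hat A$, and $A\le_T\hat A$. ∎

Since $\pi$ was arbitrary, this proves Theorem 1.3.

## 6. Open Questions

We know little about the degree of $A$ beyond its being intermediate.

**Question 6.1.** Which c.e. degrees are the least degree of an orbit? Can such a degree be low$_2$ and nonzero? Can it be high and incomplete?

Our construction treats each candidate $\hat A$ with its own sets, and the number of cells in a round is unbounded. It therefore does not give a first-order property.

**Question 6.2.** Is there a first-order property in $\mathcal E$, true of some incomplete set, such that all sets satisfying it compute a fixed noncomputable set?

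Finally, we would like to know whether the same phenomenon occurs one jump higher. This is closely related to [3, Question 3.3].

**Question 6.3.** Is there a c.e. set $A$, neither low nor high, such that $A'\le_T\hat A'$ for all $\hat A\in[A]$?
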